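\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Algebraic connectivity of planar graphs]{Bounding the algebraic connectivity of planar graphs via centered Koebe polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Spielman and Teng, the algebraic connectivity of a planar graph with $n$ vertices and maximum degree $\Delta$ is at most $8\Delta/n$. We show that the best constant in this inequality is $4\pi/\sqrt3$. We also prove a bound in terms of $n$ and $\Delta$ that is attained by the five Platonic graphs and is asymptotically tight for $\Delta=3,4,6$. As a consequence, the largest number of vertices of a planar Ramanujan graph of degree at least three is exactly $84$. The proofs rely on L\'angi's idea of centering a Koebe polyhedron by a M\"obius transformation with weights that depend on the radii of its circles, combined with an area estimate in the style of Fejes T\'oth.
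\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{algebraic connectivity} $\lambda(G)$ of a finite simple graph $G$ with at least two vertices is the second smallest eigenvalue of its Laplacian matrix \cite{Fiedler}. For planar graphs the basic estimate is the following theorem \cite{ST}, which explains why spectral methods find small cuts in planar graphs of bounded degree.

\begin{thm}[Spielman, Teng]\label{thm:ST}
If $G$ is a planar graph with $n$ vertices and maximum degree $\Delta$, then $\lambda(G)\le 8\Delta/n$.
\end{thm}

The proof represents $G$ by touching caps on the unit sphere $\Sph^2$, using Koebe's theorem \cite{Koebe}, and applies a M\"obius transformation after which the centers of the caps add up to the origin $o$. It is a discrete counterpart of the proof of Hersch's inequality for metrics on the sphere \cite{Hersch}. Theorem~\ref{thm:ST} has been extended to graphs on surfaces \cite{Kelner}, to graphs with an excluded minor \cite{BLR} and to higher eigenvalues \cite{KLPT}, and planar graphs without a degree bound are studied in \cite{Molitierno, BHMO}. To our knowledge, however, the constant $8$ has not been improved, and its optimal value was not known.

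The constant matters in the following problem. A connected $k$-regular graph is \emph{Ramanujan} if all eigenvalues of its adjacency matrix other than $\pm k$ have absolute value at most $2\sqrt{k-1}$. By Theorem~\ref{thm:ST}, only finitely many planar graphs of degree $k\ge3$ have this property, and they have at most $138$ vertices. How large can they be? The question has been studied for fullerenes \cite{Fowler, DR} and arises in the work on spectral gaps of cubic graphs in \cite{KFSH, KS}. The largest examples found have $84$ vertices.

In a different direction, Springborn \cite{Springborn} centered the tangency points of a Koebe polyhedron by a M\"obius transformation, and L\'angi \cite{Langi} showed that many other centers can be moved to $o$ as well. His idea is to allow weights that depend on the radii of the transformed circles. The weighted sum of the centers is then a vector field on the hyperbolic space $\HH^3$, and its behavior near the boundary forces it to vanish somewhere. Eigenvalues are not considered in \cite{Langi}. Our aim is to show that this freedom in the choice of the weights leads to the solution of both problems above.

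Our main results are as follows.

\begin{thm}\label{thm:main}
If $G$ is a planar graph with $n$ vertices and maximum degree $\Delta$, then
\[
\lambda(G)\le \frac{4\pi}{\sqrt3}\cdot\frac{\Delta}{n}.
\]
The constant $4\pi/\sqrt3=7.255\ldots$ cannot be replaced by a smaller one.
\end{thm}

For small degrees we have a more precise estimate.

\begin{thm}\label{thm:degree}
Let $\Delta\ge3$. If $G$ is a planar graph with $n$ vertices and all degrees at most $\Delta$, then
\[
\lambda(G)\le B(n,\Delta):=2\Delta\left(1-\frac{\sin^2\frac{(n-2)\pi}{n\Delta}}{\sin^2\frac{\pi}{\Delta}}\right).
\]
Equality holds for the edge graph of each Platonic solid, with $\Delta$ equal to its degree.
\end{thm}

In particular,
\[
B(n,3)=2-4\cos\left(\frac\pi3+\frac{4\pi}{3n}\right),\qquad B(n,4)=8\sin\frac\pi n .
\]
Let $M(n,\Delta)$ be the largest algebraic connectivity of a planar graph with $n$ vertices and all degrees at most $\Delta$.

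\begin{thm}\label{thm:sharp}
For $\Delta\in\{3,4,6\}$ we have $\lim_{n\to\infty} nM(n,\Delta)=8\pi\cot\frac{\pi}{\Delta}$.
\end{thm}

Thus for cubic graphs the bound $24/n$ of Theorem~\ref{thm:ST} drops to about $14.51/n$. The finite form in Theorem~\ref{thm:degree} is precise enough to answer the second question.

\begin{thm}\label{thm:Ramanujan}
A planar Ramanujan graph of degree $3$, $4$ or $5$ has at most $84$, $46$ or $34$ vertices, respectively. There is a planar cubic Ramanujan graph with $84$ vertices. Hence the maximum number of vertices of a planar Ramanujan graph of degree at least $3$ is $84$.
\end{thm}

The new part of Theorem~\ref{thm:Ramanujan} is the upper bound. For completeness we also verify an example with $84$ vertices by hand.

Section~\ref{sec:prelim} contains the notation, an outline of the method and some elementary facts. In Section~\ref{sec:key} we construct the centered configuration used in all upper bounds. Theorems~\ref{thm:degree} and~\ref{thm:main} are proved in Sections~\ref{sec:degree} and~\ref{sec:main}, apart from the optimality of the constant, which follows from Theorem~\ref{thm:sharp}, proved in Section~\ref{sec:sharp}. Section~\ref{sec:Ramanujan} deals with Ramanujan graphs, and Section~\ref{sec:remarks} with some remaining questions.

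\section{Preliminaries}\label{sec:prelim}

\subsection{Eigenvalues and Koebe polyhedra}\label{subsec:notions}

Let $G=(V,E)$ have $n$ vertices, and let $d_v\le\Delta$ be the degree of $v$. For any vectors $x_v$, $v\in V$, with sum zero we have
\begin{equation}\label{eq:Rayleigh}
\lambda(G)\sum_{v\in V}|x_v|^2\le\sum_{vw\in E}|x_v-x_w|^2 .
\end{equation}
Taking the trace of the Laplacian gives $\lambda(G)\le n\Delta/(n-1)$. If $G$ is not complete, then $\lambda(G)$ is at most the vertex connectivity of $G$, and hence at most $\Delta$ \cite{Fiedler}.

A \emph{cap} is a set $C=\{x\in\Sph^2 : x\cdot z\ge\cos\alpha\}$, where $z\in\Sph^2$ is its \emph{center} and $\alpha\in[0,\pi)$ its \emph{radius}. Note that we allow single points ($\alpha=0$), as well as caps larger than a hemisphere. The \emph{circle} of $C$ is $\{x\in\Sph^2: x\cdot z=\cos\alpha\}$, and its \emph{Euclidean center} is $(\cos\alpha) z$.

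We use the theorem of Brightwell and Scheinerman \cite{BS} in the following form. Let $H$ be a $3$-connected plane graph. Then there are caps of positive radius $C_v$ and $C_\varphi$, indexed by the vertices $v$ and the faces $\varphi$ of $H$, with these properties.
\begin{itemize}
\item The vertex caps have pairwise disjoint interiors, and two of them touch if and only if the vertices are adjacent.
\item If $v$ lies on $\varphi$, then the circles of $C_v$ and $C_\varphi$ cross orthogonally, at the touching points belonging to the two edges of $\varphi$ at $v$.
\item The circle of $C_v$ is subdivided by the touching points into its intersections with the caps $C_\varphi$ of the faces at $v$. Likewise, the circle of $C_\varphi$ is subdivided into its intersections with the caps of the vertices of $\varphi$.
\end{itemize}
These circles are the vertex and face circles of a Koebe polyhedron, that is, of a polyhedron with edge graph $H$ whose edges touch $\Sph^2$. All three properties are preserved by M\"obius transformations.

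\subsection{Idea of the proof}\label{subsec:idea}

Spielman and Teng substitute the centers $z_v$ of the caps into (\ref{eq:Rayleigh}), and use that the total area of the caps is at most $4\pi$. We make three changes.

First, the face circles show that each vertex occupies more room than its cap, namely at least the area of a regular $\Delta$-gon circumscribed about the cap. Estimates of this type go back to Fejes T\'oth \cite{FT}.

Second, we give $z_v$ the weight $\cos\alpha_v$, where $\alpha_v$ is the radius of the cap, and center the configuration with respect to these weights, in the spirit of \cite{Langi}. The weight removes the difficulties caused by large caps. More importantly, for $\Delta=3$ the area of the polygon is not a convex function of $\sin^2\alpha_v$, and the weight supplies exactly the correction that is needed to make up for this.

Third, for $\Delta\ge7$ we use that a cap cannot touch seven nonoverlapping caps as large as itself, and that an edge between unequal caps contributes less to (\ref{eq:Rayleigh}) than the standard estimate suggests.

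\subsection{Basic tools}\label{subsec:tools}

For $\Delta\ge3$ and $u\in[0,1]$ set
\[
A_\Delta(u)=2\pi-2\Delta\arcsin\left(\sqrt{1-u}\,\sin\frac\pi\Delta\right).
\]
This is the area of a regular spherical $\Delta$-gon with inradius $\arcsin\sqrt u$. We have $A_\Delta(0)=0$, $A_\Delta(1)=2\pi$ and
\begin{equation}\label{eq:derivative}
A_\Delta'(u)=\frac{\Delta\tan\frac\pi\Delta}{\sqrt{(1-u)\left(1+u\tan^2\frac\pi\Delta\right)}} .
\end{equation}
Thus $A_\Delta$ is increasing, and it is convex if $\Delta\ge4$.

\begin{rem}\label{rem:Jensen}
For $0\le c\le1$ the function $\theta\mapsto\arcsin(c\sin\theta)$ is concave on $[0,\pi]$ and vanishes at $0$. Hence, if $d\le\Delta$ and $\theta_1,\ldots,\theta_d\ge0$ have sum $\pi$, then Jensen's inequality gives
\[
2\pi-2\sum_{i=1}^d\arcsin(c\sin\theta_i)\ge A_\Delta(1-c^2).
\]
In particular, $A_\Delta(u)$ is nonincreasing in $\Delta$, and it is at least its limit $2\pi(1-\sqrt{1-u})$.
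\end{rem}

\begin{rem}\label{rem:B}
We have $B(n,\Delta)=2\Delta u_0$, where $u_0$ is defined by $A_\Delta(u_0)=4\pi/n$. Therefore $B(n,\Delta)/\Delta$ is decreasing in $n$ and nondecreasing in $\Delta$. Furthermore,
\[
B(4,3)=4,\qquad B(5,3)=1+\sqrt5,\qquad B(8,3)=2 .
\]
By (\ref{eq:derivative}), $A_3'\le3\sqrt3$ on $[0,\frac23]$. Consequently, for $n\ge4$ we have
\[
B(n,\Delta)\ge\frac\Delta3B(n,3)\ge\frac{8\pi}{3\sqrt3}\cdot\frac\Delta n>\frac{24\Delta}{5n}.
\]
\end{rem}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

All our upper bounds are derived from the next lemma.

\begin{lem}\label{lem:key}
Let $G=(V,E)$ be a planar graph with $n\ge6$ vertices and all degrees at most $\Delta$, and assume that $\lambda(G)>\frac{24\Delta}{5n}$. Then $\Delta\ge3$, and there are caps $C_v$, with centers $z_v$, radii $\alpha_v$ and pairwise disjoint interiors, and numbers $S_v$, where $v\in V$, such that the following hold.
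\begin{itemize}
\item[(i)] The caps of adjacent vertices touch: for $vw\in E$ there are orthogonal unit vectors $p,\tau$ with
\[
z_v=(\cos\alpha_v)p+(\sin\alpha_v)\tau,\qquad z_w=(\cos\alpha_w)p-(\sin\alpha_w)\tau .
\]
\item[(ii)] We have $\sum_vS_v=4\pi$ and $S_v\ge A_\Delta(\sin^2\alpha_v)$ for all $v$. If $\alpha_v\ge\frac\pi2$, then $S_v\ge2\pi$.
\item[(iii)] The points $x_v=(\cos\alpha_v)z_v$ are not all equal to $o$, and $\sum_vx_v=o$.
\end{itemize}
\end{lem}

We begin with the centering. Theorem 4 of \cite{Langi} concerns weights that tend to infinity as the radius tends to $\frac\pi2$, so it does not cover the weight $\cos\alpha$. We use the same vector field on $\HH^3$. Since it is a gradient field, a zero can be found by minimization, as in \cite{Springborn}.

\begin{lem}\label{lem:centering}
Let $C_1,\ldots,C_n$ be caps such that every point of $\Sph^2$ lies on fewer than $n/2$ of their circles. Then there is a M\"obius transformation after which the Euclidean centers of the circles have sum $o$.
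\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:centering}]
Equip $\R^3\times\R$ with the form $\langle(x,t),(x',t')\rangle=x\cdot x'-tt'$. Let $\HH^3$ be the upper sheet of the hyperboloid $\langle q,q\rangle=-1$, and identify $x\in\Sph^2$ with the ray through $(x,1)$. The Lorentz transformations preserving $\HH^3$ act transitively on it, and act on $\Sph^2$ as M\"obius transformations. A cap with center $z$ and radius $\alpha$ is given by the inequality $\langle(x,1),N\rangle\ge0$, where $N=(z,\cos\alpha)$. A Lorentz transformation maps $N$ to a positive multiple of the vector of the image cap.

Let $N_i=(z_i,\cos\alpha_i)$ be the vector of $C_i$, so that $\langle N_i,N_i\rangle=\sin^2\alpha_i$, and set
\[
\Phi(q)=\frac12\sum_{i=1}^n\log\left(\langle q,N_i\rangle^2+\langle N_i,N_i\rangle\right),\qquad q\in\HH^3 .
\]
Consider a sequence of points $q=(e\sinh r,\cosh r)$, where $e\in\Sph^2$, with $r\to\infty$ and $e\to e_0$. If $e_0$ is not on the $i$th circle, then the $i$th term of $\Phi$ is $r+O(1)$. Every term is at least $-r-O(1)$. Indeed, for $\alpha_i>0$ it is bounded below, and for $\alpha_i=0$ we have $|\langle q,N_i\rangle|\ge\cosh r-\sinh r$. By our assumption, $\Phi(q)\to\infty$. Hence $\Phi$ attains its minimum.

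Move a minimum point to $(o,1)$ by a Lorentz transformation. Rescaling the vectors $N_i$ changes $\Phi$ only by a constant, so the function $\Phi$ of the transformed caps is minimal at $(o,1)$. Its gradient there, in the coordinates $\xi\mapsto(\xi,\sqrt{1+|\xi|^2})$, is $-\sum_i(\cos\alpha_i)z_i$.
\end{proof}

The graph in Lemma~\ref{lem:key} need not be $3$-connected, and adding edges would increase its degrees. Instead, we pass to a $3$-connected core.

\begin{lem}\label{lem:core}
Let $G$ be as in Lemma~\ref{lem:key}. Then there is a $3$-connected planar graph $H$ with vertex set $K\subseteq V$ and all degrees at most $\Delta$, containing all edges of $G$ within $K$, with the following property. Each component of $G-K$ can be assigned to an edge $ab$ of $H$ so that all its neighbors are in $\{a,b\}$, and the components assigned to any one edge have fewer than $\frac n4-1$ vertices in total.
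\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Since $\lambda(G)>0$, the graph $G$ is connected. Let $S\subset V$ have two elements, and split $V\setminus S$ into sets $X$, $Y$ with no edge between them. Put $x=|X|+1$ and $y=|Y|+1$, so that $x+y=n$. Apply (\ref{eq:Rayleigh}) to the function equal to $0$, $\frac12$, $1$ on $X$, $S$, $Y$, respectively, minus its mean. This gives
\[
\lambda(G)\le\frac{n\Delta/2}{xy-n/2}.
\]
If $x,y\ge n/4$, then $xy-\frac n2\ge\frac{3n^2}{16}-\frac{n^2}{12}=\frac{5n^2}{48}$, and thus $\lambda(G)\le\frac{24\Delta}{5n}$, which is excluded. So $\min\{x,y\}<n/4$ for every such splitting.

Start with $X=\emptyset$ and move the components of $G-S$ into $X$ one by one. At some step $x$ jumps from below $n/4$ to above $3n/4$. Hence $G-S$ has a component with more than $n/2$ vertices, which we call \emph{large}. Taking it as $X$, we see that the union $Z(S)$ of the other components has fewer than $\frac n4-1$ vertices.

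Let $K\subseteq V$ be minimal with the property that every component of $G-K$ has fewer than $n/4$ vertices and at most two neighbors. (The set $V$ has this property.) The existence of the large components shows that $|K|\ge3$. If $|K|=3$, then every component of $G-K$ lies in $Z(S)$ for one of the three pairs $S\subset K$, and hence $n<3+3(\frac n4-1)$, which is absurd. So $|K|\ge4$.

Join $a,b\in K$ in $H$ if they are adjacent in $G$, or if they are the two neighbors of a component of $G-K$. Then $H$ is a minor of $G$, and thus planar. Distinct edges of $H$ at $a$ come from distinct edges of $G$ at $a$, so the degrees in $H$ are at most $\Delta$.

Suppose that $H$ is not $3$-connected. As $|K|\ge4$, there is a pair $S\subset K$ such that $H-S$ is disconnected. Vertices in different components of $H-S$ lie in different components of $G-S$, and therefore $K$ meets $Z(S)$. Each component of $G-(K\setminus Z(S))$ is either a component of $G-K$, or a component of $G-S$ contained in $Z(S)$. This contradicts the minimality of $K$.

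Finally, assign each component of $G-K$ to an edge $ab$ of $H$ containing its one or two neighbors. It is then a component of $G-\{a,b\}$ other than the large one, so it lies in $Z(\{a,b\})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $H$ and $K$ be as in Lemma~\ref{lem:core}. Since $H$ is $3$-connected, $\Delta\ge3$. Take the vertex and face caps of $H$ described in Subsection~\ref{subsec:notions}. If $v\notin K$ and the component of $v$ is assigned to $ab$, let $C_v$ be the touching point of $C_a$ and $C_b$, regarded as a cap of radius $0$. Then (i) holds, and it continues to hold after any M\"obius transformation.

A point of $\Sph^2$ lies on at most two circles of vertices in $K$, and hence on fewer than $\frac n4+1<\frac n2$ of the circles of all $n$ vertices. By Lemma~\ref{lem:centering} we may assume that $\sum_vx_v=o$. At most two of the caps are hemispheres, so (iii) holds.

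It remains to define $S_v$. For $v\notin K$ put $S_v=0$. Let $v\in K$ lie on the face $\varphi$ of $H$. Denote by $2\theta_{v\varphi}$ the central angle of the arc of the circle of $C_v$ lying in $C_\varphi$, and by $2\theta_{\varphi v}$ that of the arc of the circle of $C_\varphi$ lying in $C_v$. The centers of the two caps and an intersection point of their circles form a spherical triangle with angles $\theta_{v\varphi}$, $\theta_{\varphi v}$ and $\frac\pi2$, in which the side opposite to $\theta_{\varphi v}$ is $\alpha_v$. The law of cosines for angles, which holds for all side lengths in $(0,\pi)$, gives $\cos\theta_{\varphi v}=\cos\alpha_v\sin\theta_{v\varphi}$, that is,
\begin{equation}\label{eq:Napier}
\arcsin(\cos\alpha_v\sin\theta_{v\varphi})=\frac\pi2-\theta_{\varphi v}.
\end{equation}
We set
\[
S_v=2\pi-2\sum_{\varphi\ni v}\arcsin(\cos\alpha_v\sin\theta_{v\varphi}).
\]
Let $H$ have $e$ edges and $f$ faces. There are $2e$ incident pairs $(v,\varphi)$, and $\sum_{v\in\varphi}\theta_{\varphi v}=\pi$ for every face $\varphi$. By (\ref{eq:Napier}) and Euler's formula,
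\[
\sum_vS_v=2\pi|K|-2(\pi e-\pi f)=4\pi .
\]
If $\alpha_v\le\frac\pi2$, then $S_v\ge A_\Delta(\sin^2\alpha_v)$ by Remark~\ref{rem:Jensen}, because $\sum_{\varphi\ni v}\theta_{v\varphi}=\pi$. If $\alpha_v\ge\frac\pi2$, then $S_v\ge2\pi\ge A_\Delta(\sin^2\alpha_v)$. This proves (ii).
\end{proof}

We record two identities for the configuration in Lemma~\ref{lem:key}. Write
\[
u_v=\sin^2\alpha_v,\qquad y_v=\sin\alpha_v\cos\alpha_v .
\]
For an edge $vw$, (i) gives $x_v=(1-u_v)p+y_v\tau$ and $x_w=(1-u_w)p-y_w\tau$. It follows that
\begin{equation}\label{eq:edge}
|x_v-x_w|^2=\sin^2(\alpha_v+\alpha_w).
\end{equation}
Next, fix $u_0\in(0,1)$ and let $\zeta=1-u_0$. The quantity
\[
g_v=|x_v-\zeta p|^2=(u_0-u_v)^2+y_v^2
\]
does not depend on the edge at $v$, and it satisfies $g_v-u_0|x_v|^2=\zeta(u_v-u_0)$. By the parallelogram law, $|x_v-x_w|^2=2g_v+2g_w-r_{vw}$, where
\begin{equation}\label{eq:r}
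r_{vw}=|x_v+x_w-2\zeta p|^2\ge(y_v-y_w)^2 .
\end{equation}
Summing over the edges, we obtain
\begin{equation}\label{eq:basic}
\sum_{vw\in E}|x_v-x_w|^2-2\Delta u_0\sum_v|x_v|^2
=2\Delta\zeta\sum_v(u_v-u_0)-\sum_v2(\Delta-d_v)g_v-\sum_{vw\in E}r_{vw}.
\end{equation}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

\subsection{Small graphs and the cases of equality}

The tetrahedron, the cube, the dodecahedron, the octahedron and the icosahedron have algebraic connectivity $4$, $2$, $3-\sqrt5$, $4$ and $5-\sqrt5$, respectively. These numbers are $B(4,3)$, $B(8,3)$, $B(20,3)$, $B(6,4)$ and $B(12,5)$.

Let $n\le5$. If $G$ is not complete, then $\lambda(G)\le\Delta<B(n,\Delta)$ by Remark~\ref{rem:B}. If it is complete, then $\lambda(G)=n\le4\le B(n,\Delta)$. Now let $\Delta=3$ and $n\in\{6,7\}$. Then $G$ is either not $3$-connected or the triangular prism, and in both cases $\lambda(G)\le2<B(n,3)$.

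In the remaining cases suppose that $\lambda(G)>B(n,\Delta)=2\Delta u_0$, where $A_\Delta(u_0)=4\pi/n$. By Remark~\ref{rem:B}, Lemma~\ref{lem:key} applies. We show that
\begin{equation}\label{eq:goal}
\sum_{vw\in E}|x_v-x_w|^2\le2\Delta u_0\sum_v|x_v|^2,
\end{equation}
which contradicts (\ref{eq:Rayleigh}).

\subsection{The case $\Delta\ge4$}

By Lemma~\ref{lem:key}(ii), the average of the numbers $A_\Delta(u_v)$ is at most $A_\Delta(u_0)$. As $A_\Delta$ is increasing and convex, $\sum_v(u_v-u_0)\le0$. Now (\ref{eq:goal}) follows from (\ref{eq:basic}).

\subsection{The case $\Delta=3$}

Here $n\ge8$, and so $u_0\le\frac13$. Write $A=A_3$ and $q(u)=(1-u)(1+3u)$, so that $A'=3\sqrt{3/q}$. Note that $q\le\frac43$ and $A'(u_0)\le3\sqrt3$. For $\alpha\in[0,\frac\pi2]$ define
\[
f(\alpha)=2u_0\cos^2\alpha+2(1-u_0)\,\frac{A(\sin^2\alpha)-A(u_0)}{A'(u_0)} .
\]

First we show that $2f(\alpha)\ge\sin^22\alpha$. With $u=\sin^2\alpha$, this is equivalent to
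\begin{equation}\label{eq:diagonal}
\frac{A(u)-A(u_0)}{A'(u_0)}\ge\frac{(1-u)(u-u_0)}{1-u_0}.
\end{equation}
Both sides vanish at $u_0$, and their derivatives are
\[
\sqrt{\frac{q(u_0)}{q(u)}}\qquad\text{and}\qquad1-\frac{2(u-u_0)}{1-u_0},
\]
respectively. We have $(\log q)'\le2$ on $[0,1)$. Thus, for $u>u_0$ the first derivative is at least $e^{u_0-u}\ge1-(u-u_0)$, which exceeds the second. For $u<u_0$ it is at most $e^{u_0-u}\le1+2(u_0-u)$, which is less than the second. This proves (\ref{eq:diagonal}).

Next we show that $f$ is convex. We have
\[
\frac{d^2}{d\alpha^2}A(\sin^2\alpha)=\frac{6\sqrt3\cos\alpha}{(1+3u)^{3/2}} .
\]
Using $1-u_0\ge2u_0$ and $A'(u_0)\le3\sqrt3$, we obtain
\[
f''(\alpha)\ge4u_0\left(\frac{2\cos\alpha}{(1+3u)^{3/2}}-\cos2\alpha\right).
\]
This is nonnegative, since $\cos2\alpha\le\cos^4\alpha$ and $(1+3u)^{3/2}\cos^3\alpha=q(u)^{3/2}<2$.

It follows that $f\ge0$, and that for all $\alpha,\beta\in[0,\frac\pi2]$,
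\begin{equation}\label{eq:twovariable}
\sin^2(\alpha+\beta)\le2f\left(\frac{\alpha+\beta}2\right)\le f(\alpha)+f(\beta).
\end{equation}
Now set
\[
f_v=2u_0|x_v|^2+2(1-u_0)\,\frac{S_v-4\pi/n}{A'(u_0)} .
\]
By Lemma~\ref{lem:key}(ii), $\sum_vf_v=2u_0\sum_v|x_v|^2$. If $\alpha_v\le\frac\pi2$, then $f_v\ge f(\alpha_v)\ge0$. If $\alpha_v>\frac\pi2$, then
\[
f_v\ge2\cdot\frac23\cdot\frac{3\pi/2}{3\sqrt3}>1 .
\]
Hence (\ref{eq:edge}) and (\ref{eq:twovariable}) give $|x_v-x_w|^2\le f_v+f_w$ for every edge $vw$. Summing over the edges and using $d_v\le3$ and $f_v\ge0$, we get (\ref{eq:goal}). This completes the proof of Theorem~\ref{thm:degree}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The optimality of the constant is the case $\Delta=6$ of Theorem~\ref{thm:sharp}. For the inequality we need two lemmas.

\begin{lem}\label{lem:flower}
If $k$ nonoverlapping planar discs of radii $t_1,\ldots,t_k\in(0,1]$ touch a unit disc from the outside, then
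\[
\sum_{j=1}^k(1-t_j)^2\ge0.38\,(k-6).
\]
\end{lem}

\begin{proof}
We use induction on $k$, the case $k\le6$ being trivial. A disc with $t_j\le0.38$ contributes more than $0.38$ to the sum, and may be removed. So assume that $k\ge7$ and that all radii are in $[0.38,1]$.

Number the discs cyclically and put $\eta_j=t_j/(1+t_j)$. Let $\gamma_j$ be the angle from the $j$th center to the next one, as seen from the center of the unit disc. As the discs do not overlap, the law of cosines gives $\sin^2(\gamma_j/2)\ge\eta_j\eta_{j+1}$. Since $\sum_j\gamma_j=2\pi$ and $\log\sin$ is concave on $(0,\pi)$, we obtain
\begin{equation}\label{eq:logs}
\sum_{j=1}^k\log\eta_j\le k\log\sin\frac\pi k .
\end{equation}
In particular $k\le11$, because $\eta_j\ge0.38/1.38>\sin\frac\pi{12}$.

Let $t_*=0.77$ and $b=2t_*(1-t_*^2)=0.626934$. The derivative of
\[
\psi(t)=(1-t)^2+b\log\frac t{1+t}
\]
has the sign of $b-2t(1-t^2)$. The function $2t(1-t^2)$ is concave on $[0,1]$, exceeds $b$ at $0.38$ and equals $b$ at $t_*$. Hence the minimum of $\psi$ on $[0.38,1]$ is $\psi(t_*)$. By (\ref{eq:logs}),
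\[
\sum_{j=1}^k(1-t_j)^2\ge ke_k,\qquad\text{where}\quad e_k=0.23^2+b\log\frac{0.77}{1.77\sin(\pi/k)} .
\]
The sequence $e_k$ is increasing, and $e_7>0.0545$, $e_8>0.13$, $e_9>0.2$. Thus $ke_k\ge0.38(k-6)$ for $7\le k\le11$.
\end{proof}

\begin{lem}\label{lem:deficit}
If $\Delta\ge7$ and $0\le u\le\frac12$, then
\[
2\Delta\left(u-\frac{A_\Delta(u)}{\sqrt{12}}\right)\le0.38\,(\Delta-6)\,u(1-2u).
\]
\end{lem}

\begin{proof}
Let $x=\pi/\Delta$, $a=\Delta\tan x$ and $\kappa=\frac14(1-\tan^2x)$. Since $(1-u)(1+u\tan^2x)\le1-4\kappa u$, formula (\ref{eq:derivative}) yields $A_\Delta'(u)\ge a(1+2\kappa u)$. Therefore $A_\Delta(u)\ge au(1+\kappa u)$. From $a\ge\pi(1+x^2/3)$ and $\tan^2x\le2x^2$ we get
\[
a(9-\tan^2x)\ge9\pi>8\sqrt{12},
\]
that is, $a\kappa\ge2(\sqrt{12}-a)$. Consequently,
\[
u-\frac{A_\Delta(u)}{\sqrt{12}}\le\left(1-\frac a{\sqrt{12}}\right)u(1-2u).
\]
It remains to check that $2\Delta(1-a/\sqrt{12})\le0.38(\Delta-6)$. For $\Delta=7$ the left-hand side is $0.3761\ldots$. For $\Delta\ge8$ the bound $a\ge\pi(1+x^2/3)$ shows that it is at most $0.1863\Delta-5.96/\Delta$. This expression is less than $0.76$ at $\Delta=8$, and its derivative is less than $0.38$ for $\Delta\ge8$.
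\end{proof}

We turn to the proof of the theorem. For $n\le5$ it follows from $\lambda(G)\le n\Delta/(n-1)$. Let $n\ge6$, put
\[
u_0=\frac{4\pi}{\sqrt{12}\,n},\qquad\zeta=1-u_0\in(0,1),
\]
and suppose that $\lambda(G)>2\Delta u_0=\frac{4\pi}{\sqrt3}\cdot\frac\Delta n$. Then Lemma~\ref{lem:key} applies. To reach a contradiction, it suffices to show that the right-hand side of (\ref{eq:basic}) is at most $0$.

For a vertex $v$ let
\[
R_v=2(\Delta-d_v)g_v+\sum_{vw\in E,\ \alpha_w<\alpha_v}r_{vw}\ \ge0 .
\]
Each edge is counted for at most one of its ends. We claim that every vertex satisfies
\begin{equation}\label{eq:local}
R_v\ge2\Delta\left(u_v-\frac{S_v}{\sqrt{12}}\right).
\end{equation}
As $R_v\ge0$, this remains true if its right-hand side is multiplied by $\zeta$. Thus (\ref{eq:local}) implies that the right-hand side of (\ref{eq:basic}) is at most
\[
2\Delta\zeta\sum_v\left(\frac{S_v}{\sqrt{12}}-u_0\right)=0,
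\]
as required.

Inequality (\ref{eq:local}) is clear if $S_v\ge\sqrt{12}\,u_v$. By Lemma~\ref{lem:key}(ii) and Remark~\ref{rem:Jensen}, this happens in each of the following cases.
\begin{itemize}
\item $\alpha_v=0$ or $\alpha_v\ge\frac\pi2$.
\item $\Delta\le6$. Indeed, $A_\Delta\ge A_6$, and $A_6$ is convex with $A_6'(0)=\sqrt{12}$.
\item $u_v\ge0.34$. Indeed, $A_\Delta(u)\ge2\pi u/(1+\sqrt{1-u})$, and $1+\sqrt{0.66}<2\pi/\sqrt{12}$.
\end{itemize}
So let $\Delta\ge7$, $0<\alpha_v<\frac\pi2$ and $u_v<0.34$. We abbreviate $\alpha=\alpha_v$, $u=u_v$, $s=\sin\alpha$ and $c=\cos\alpha$.

Project the sphere stereographically from $-z_v$, and scale the plane so that $C_v$ becomes the unit disc. A cap of radius $\beta<\frac{\pi-\alpha}2$ touching $C_v$ from the outside becomes a disc of radius $t$, where
\[
\tan\left(\frac\alpha2+\beta\right)=(1+2t)\tan\frac\alpha2 .
\]
With $\rho=\tan\frac\alpha2$, this gives
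\begin{equation}\label{eq:stereo}
\tan\beta=\frac{2\rho t}{1+\rho^2+2\rho^2t}\le st .
\end{equation}
For a neighbor $w$ of $v$, let $t_w$ be the radius of the image of $C_w$ if this image is a point or a disc of radius less than $1$, and let $t_w=1$ otherwise. In either case the image of $C_w$ contains a disc of radius $t_w$ touching the unit disc.

Let $t=t_w<1$. By (\ref{eq:stereo}) we have $\alpha_w<\alpha$. Moreover, since $z\mapsto z/(1+z^2)$ increases on $[0,1]$,
\[
y_w=\frac{\tan\alpha_w}{1+\tan^2\alpha_w}\le\frac{st}{1+ut^2}.
\]
Now
\[
c-\frac t{1+ut^2}-(1-u)(1-t)=u\left(\frac c{1+c}-t+\frac{t^3}{1+ut^2}\right).
\]
The right-hand side is positive, because
\[
t-\frac{t^3}{1.34}\le\frac23\sqrt{\frac{1.34}3}<0.446\qquad\text{and}\qquad\frac c{1+c}>0.448 .
\]
Hence $y_v-y_w\ge s(1-u)(1-t)$, and by (\ref{eq:r}),
\[
r_{vw}\ge u(1-2u)(1-t_w)^2 .
\]
We also have $2g_v\ge2y_v^2\ge u(1-2u)$.

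Let $k$ be the number of neighbors of $v$ whose caps have positive radius. The other $d_v-k$ neighbors have $t_w=0$. By the last two estimates and Lemma~\ref{lem:flower},
\[
R_v\ge u(1-2u)\bigl((\Delta-k)+0.38(k-6)\bigr)\ge0.38\,(\Delta-6)\,u(1-2u).
\]
Since $S_v\ge A_\Delta(u)$, Lemma~\ref{lem:deficit} yields (\ref{eq:local}). This proves the inequality in Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $\sigma=\cot\frac\pi\Delta$. By Remark~\ref{rem:B} and (\ref{eq:derivative}),
\[
nB(n,\Delta)\to\frac{8\pi\Delta}{A_\Delta'(0)}=8\pi\sigma ,
\]
so the upper bound follows from Theorem~\ref{thm:degree}. For the lower bound we take a large piece of a regular tiling, and attach paths to it so that the distribution of the vertices imitates the spherical area.

\subsection{The continuous problem}

Let $\varrho(z)=4/(1+|z|^2)^2$ be the density of the spherical area under stereographic projection. Let $Q\subset\R^2$ be an equilateral triangle if $\Delta\in\{3,6\}$, and a square if $\Delta=4$, centered at the origin. Set $m_Q=\int_Q\varrho$, and let $\mu_Q$ be the minimum of $\int_Q|\nabla h|^2$ over all $h\in H^1(Q)$ with $\int_Qh\varrho=0$ and $\int_Qh^2\varrho=1$.

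If $Q$ is dilated by a factor tending to infinity, then
\begin{equation}\label{eq:exhaust}
m_Q\to4\pi\qquad\text{and}\qquad\liminf\mu_Q\ge2 .
\end{equation}
To see the second statement, consider a sequence along which $\mu_Q$ is bounded. The Dirichlet integral is conformally invariant. Hence the minimizers extend to $\Sph^2$ with bounded Dirichlet integrals, the constant in the extension theorem being independent of the dilation. A subsequence converges weakly in $H^1(\Sph^2)$, and strongly in $L^2(\Sph^2)$, to a function with mean $0$ and norm $1$. The Dirichlet integral of the limit is at least $2$, the first eigenvalue of the sphere. By lower semicontinuity on compact subsets of the plane, it is at most $\liminf\mu_Q$.

By (\ref{eq:exhaust}), it is enough to construct for each fixed $Q$ admissible graphs $G_n$ with $n$ vertices such that $\liminf n\lambda(G_n)\ge\sigma m_Q\mu_Q$. In the rest of this section constants may depend on $Q$.

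\subsection{The graphs}

For large $n$ choose the integer $j$ with $m_Qj^{10}\le n<m_Q(j+1)^{10}$. Dividing each side of $Q$ into $j^4$ equal parts, split $Q$ into $j^8$ small triangles or squares. Their vertices are called \emph{mesh points}.

For $\Delta=4$ and $\Delta=6$, let $\Gamma$ be the graph formed by the mesh points and the sides of the small pieces. For $\Delta=3$, call a small triangle \emph{upright} if it is positively homothetic to $Q$, and obtain $\Gamma$ by joining the center of each upright triangle to its three vertices. In all cases $\Gamma$ is planar and has maximum degree $\Delta$.

For a function $F$ on the vertices, let $\widehat F$ be its piecewise affine interpolation at the mesh points, the small squares being cut by a diagonal. We call the sum of the squared differences of $F$ along a set of edges its \emph{energy} on this set. The Dirichlet integral of $\widehat F$ on a small equilateral triangle is $\frac1{2\sqrt3}$ times the energy on its three sides. On half of a small square it is $\frac12$ times the energy on the two legs. The energy on a $3$-star is at least $\frac13$ of the energy on the sides of the corresponding triangle, and every side of a small triangle belongs to exactly one upright triangle. Adding up these local relations, we find that in all three cases
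\begin{equation}\label{eq:energy}
\text{the energy of $F$ on $\Gamma$ is at least }\ \sigma\int_Q|\nabla\widehat F|^2 .
\end{equation}

Next, dividing each side of $Q$ into $j^3$ equal parts, split $Q$ into $j^6$ \emph{cells} $Q_i$. In the interior of each cell choose an edge of $\Gamma$ and subdivide it. To the new vertex attach a path with $(1+o(1))j^{10}\int_{Q_i}\varrho$ vertices. This number has order $j^4$, while $\Gamma$ has only $O(j^8)$ vertices. So the lengths can be chosen in such a way that the $o(1)$ is uniform in $i$ and the resulting graph $G_n$ has exactly $n$ vertices. Clearly $G_n$ is planar and has maximum degree $\Delta$.

\subsection{The eigenvalue}

Let $F$ be an eigenfunction belonging to $\lambda(G_n)$, with $\sum_vF(v)=0$ and $\sum_vF(v)^2=j^{10}$. Its total energy $\mathcal E=j^{10}\lambda(G_n)$ is bounded, by Theorem~\ref{thm:degree}.

The energy on a subdivided edge is at least half of the squared difference of the values at its ends. Thus the proof of (\ref{eq:energy}) gives
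\begin{equation}\label{eq:twoenergies}
\mathcal E\ge\frac\sigma2\int_Q|\nabla\widehat F|^2\qquad\text{and}\qquad\mathcal E\ge\sigma\int_{Q\setminus Z_n}|\nabla\widehat F|^2 ,
\end{equation}
where $Z_n$ is the union of the $O(j^6)$ small triangles whose estimate involves a subdivided edge. The area of $Z_n$ is $O(j^{-2})$.

Assign each vertex of $G_n$ to a cell containing it, or containing the vertex to which its path is attached. The cell $Q_i$ receives $(1+o(1))j^{10}\int_{Q_i}\varrho$ vertices. Let $F_i$ be the value of $F$ at a fixed mesh point of $Q_i$. Let $\mathcal E_i$ be the energy on the edges in or attached to $Q_i$ and the cells touching it, so that $\sum_i\mathcal E_i=O(1)$.

Every vertex $v$ in or attached to $Q_i$ is joined to the fixed mesh point by a path of $O(j^4)$ such edges. By the Cauchy--Schwarz inequality, $(F(v)-F_i)^2=O(j^4\mathcal E_i)$. Therefore
\[
\sum_i\ \sum_{v\text{ assigned to }Q_i}(F(v)-F_i)^2=O(j^8),\qquad
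\sum_i\int_{Q_i}(\widehat F-F_i)^2=O(j^{-2}).
\]
It follows that $\int_Q\widehat F\varrho\to0$ and $\int_Q\widehat F^2\varrho\to1$.

Pass to a subsequence along which $\mathcal E$ tends to its lower limit. By the first inequality in (\ref{eq:twoenergies}), we may assume that $\widehat F$ converges weakly in $H^1(Q)$, and strongly in $L^2(Q)$, to a function $h$ with $\int_Qh\varrho=0$ and $\int_Qh^2\varrho=1$. As the area of $Z_n$ tends to $0$, the fields $1_{Q\setminus Z_n}\nabla\widehat F$ also converge weakly to $\nabla h$. The second inequality in (\ref{eq:twoenergies}) now gives $\liminf\mathcal E\ge\sigma\mu_Q$. Since $n/j^{10}\to m_Q$, this proves Theorem~\ref{thm:sharp}.

\section{Proof of Theorem~\ref{thm:Ramanujan}}\label{sec:Ramanujan}

\subsection{The upper bound}

A regular planar graph has degree $k\le5$, and if it is Ramanujan, then $\lambda(G)\ge k-2\sqrt{k-1}$. We have
\begin{align*}
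B(86,3)&=0.17103\ldots<0.17157\ldots=3-2\sqrt2,\\
B(47,4)&=0.5343\ldots<0.5358\ldots=4-2\sqrt3,\\
B(35,5)&=0.97\ldots<1 .
\end{align*}
Since $B(n,k)$ is decreasing in $n$, and a cubic graph has an even number of vertices, the bounds follow from Theorem~\ref{thm:degree}.

\subsection{An example with $84$ vertices}

We use the fullerene $C_{84}$ with tetrahedral symmetry. Let $W$ be the group of order $24$ generated by the reflections $s_1,s_2,s_3$ of $\R^3$ with unit normals
\[
(1,0,0),\qquad\left(-\tfrac12,-\tfrac12,\tfrac1{\sqrt2}\right),\qquad(0,1,0),
\]
respectively. The products $s_1s_2$ and $s_2s_3$ have order $3$, and $s_1$ commutes with $s_3$. The graph has vertices $a_g,b_g,c_g,d_g$ for $g\in W$, with the identifications $d_g=d_{gs_1}$. Its edges are
\[
a_ga_{gs_1},\quad a_ga_{gs_2},\quad c_gc_{gs_2},\quad c_gc_{gs_3},\quad d_gd_{gs_3},\quad b_ga_g,\quad b_gc_g,\quad b_gd_g .
\]
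It is cubic and has $3\cdot24+12=84$ vertices.

To see that it is planar, consider a fundamental triangle of $W$ on $\Sph^2$, with side $i$ on the mirror of $s_i$. Put $a$ near the corner of sides $1$ and $2$, and $c$ near the corner of sides $2$ and $3$, and join each of them to these two sides. Put $d$ on side $1$ near side $3$, and join it to side $3$ along side $1$. Join an interior point $b$ to $a$, $c$ and $d$. The images of this figure under $W$ form a drawing of the graph without crossings.

Let $\mathcal A$ be the adjacency matrix, $\vartheta=2\sqrt2$ and $\varepsilon=\pm1$. After deleting the vertices $b_g$ all degrees are at most $2$, so the corresponding block of $\vartheta-\varepsilon\mathcal A$ is positive definite. Hence the number of eigenvalues of $\varepsilon\mathcal A$ that are at least $\vartheta$ equals the number of nonpositive eigenvalues of the Schur complement
\[
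M_\varepsilon=\vartheta-\bigl(\vartheta-\varepsilon(s_1+s_2)\bigr)^{-1}-\bigl(\vartheta-\varepsilon(s_2+s_3)\bigr)^{-1}-(\vartheta-\varepsilon s_3)^{-1}(1+s_1).
\]
Here the $s_i$ act on functions on $W$ by right translation, that is, in the regular representation.

The irreducible representations of $W$ are the trivial and the sign representation, one of dimension $2$, the standard representation $U$ on $\R^3$, and its product $U'$ with the sign. Whenever all eigenvalues of $\varepsilon(s_1+s_2)$ and $\varepsilon(s_2+s_3)$ are at most $1$, we have $M_\varepsilon\ge\vartheta-4/(\vartheta-1)>0$. This leaves four cases.
\begin{itemize}
\item For $\varepsilon=1$, the trivial representation occurs once, and accounts for the eigenvalue $3$.
\item For $\varepsilon=-1$ and the sign representation, $M_\varepsilon=\vartheta-2/(\vartheta-2)>0$.
\item For $\varepsilon=1$ and $U$, we have $7M_\varepsilon=N-\diag(0,\,4\sqrt2-2,\,4\sqrt2+2)$.
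\item For $\varepsilon=-1$ and $U'$, we have $7M_\varepsilon=N-\diag(4\sqrt2+2,\,0,\,0)$.
\end{itemize}
In the last two cases
\[
N=\begin{pmatrix}9\sqrt2-2&1&-\ell\\1&9\sqrt2-2&-\ell\\-\ell&-\ell&9\sqrt2-3\end{pmatrix},\qquad\ell=1+\frac{3\sqrt2}2 .
\]
The leading principal minors of $7M_\varepsilon$ are
\[
9\sqrt2-2,\qquad89-10\sqrt2,\qquad430\sqrt2-607
\]
in the third case, and
\[
5\sqrt2-4,\qquad97-46\sqrt2,\qquad958\sqrt2-1159
\]
in the fourth. All six numbers are positive. So, apart from the simple eigenvalue $3$, the spectrum of $\mathcal A$ lies in $(-2\sqrt2,2\sqrt2)$. The graph is therefore connected and Ramanujan, which completes the proof of Theorem~\ref{thm:Ramanujan}.

\section{Concluding remarks and open questions}\label{sec:remarks}

\begin{rem}
If all caps in Lemma~\ref{lem:centering} have positive radius, then up to an additive constant, $\Phi(q)=-\sum_i\log\sin\alpha_i$, where the $\alpha_i$ are the radii after $q$ is moved to the center of the model. Thus our normalization maximizes the product of the Euclidean radii of the vertex circles. If, in addition, all vertex and face caps are smaller than hemispheres, then the points $x_v$ are the incenters of the faces of the polar Koebe polyhedron.
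\end{rem}

\begin{rem}
For $\Delta=5$ and for $\Delta\ge7$ we do not determine the asymptotic behavior of $M(n,\Delta)$. Our results give only
\[
\limsup_{n\to\infty}nM(n,\Delta)\le\min\left\{8\pi\cot\frac\pi\Delta,\ \frac{4\pi}{\sqrt3}\Delta\right\}.
\]
\end{rem}

\begin{prob}
Find $\lim_{n\to\infty}nM(n,\Delta)$ for $\Delta=5$ and for $\Delta\ge7$.
\end{prob}

In Section~\ref{sec:main} we used that distinct edges at a vertex lead to distinct caps. This suggests the next question.

\begin{prob}
Does Theorem~\ref{thm:main} remain true for planar graphs with positive edge weights, if $\Delta$ denotes the largest weighted degree?
\end{prob}

\begin{prob}
Determine the largest planar Ramanujan graphs of degree $4$ and $5$.
\end{prob}

\end{document}
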